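\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\Aper}{\mathcal A^{\mathit{str}}_{\mathit{per}}}
\newcommand{\Agr}{\mathcal A^{\mathit{str}}}
\newcommand{\Cyc}{\underline{\Lambda}}
\newcommand{\ba}{\mathbf a}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Conn}{\operatorname{Conn}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\psum}{\sideset{}{'}\sum}

\title[Cyclic symmetries via Yoneda's lemma]
{Cyclic symmetries of $A_n$-quiver representations via Yoneda's lemma}
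\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

This note gives a short proof of a theorem of Nadler~\cite{N} on the symmetries of derived categories of $A_n$-quivers. These symmetries are the local input for Fukaya categories of ribbon graphs, they are visible in matrix factorizations of $z^{n+1}$, and they underlie the rotation invariance of Waldhausen's S-construction. Nadler realized them as strict identities between explicit $A_\infty$-functors. We obtain the same functors, and all the identities among them, from one universal property.

We use the following model $\Cyc$ of Connes' cyclic category~\cite{Connes}. An object is a nonempty finite set $S$ of points on $S^1=\R/\Z$. A morphism $f:S\to T$ is a weakly monotone degree one map of pairs $(S^1,S)\to (S^1,T)$, taken up to homotopy through such maps.

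The points of $S$ cut the circle into $N=|S|$ oriented arcs. Nadler's $A_\infty$-category $\cC_S$ has an object for each point and a degree one morphism for each arc, and any $N$ consecutive arcs compose to the periodicity element $u$. Its category of twisted complexes $\cC_{S,st}$ models the two-periodic derived category of the $A_{N-1}$-quiver. Write $\Aper$ for the ordinary category of two-periodic $A_\infty$-categories and $A_\infty$-functors.

\begin{thm}[{\cite[Theorem 1.1]{N}}; Theorem~\ref{main} below]\label{intro}
The assignment $S\mapsto \cC_{S,st}$ extends naturally to a functor
$$
\cC_{st}:\Cyc^{op}\longrightarrow \Aper .
$$
\end{thm}

Here is the argument. Let $P_S$ be the category of oriented paths on the circle between points of $S$. To any $A_\infty$-category $\cD$ we attach an ordinary category $\Conn(\cD)$ of ``bundles with connection'', which does not depend on $S$. Written out in components, an $A_\infty$-functor $\cD\to\cC_{S,st}$ is an ordinary functor
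$$
P_S\longrightarrow \Conn(\cD)
$$
that sends a full turn of the circle to $u^{-1}$ times the curvature and satisfies a triangularity condition. Cyclic maps preserve full turns, so they act on such functors by precomposition. Yoneda's lemma finishes the proof.

\begin{remark}
The proof treats all cyclic maps at once. It never checks the $A_\infty$-functor equations for $f^*$, and never computes a composite $f^*\circ g^*$. It uses only definitions from \cite{N} and \cite{Seidel}, which we recall in full. As a by-product it gives one closed formula, free of signs, for every $f^*$ (Proposition~\ref{formula}). On injections and surjections this formula returns Nadler's functors.
\end{remark}

\begin{remark}
The same argument gives a $\Z$-graded version, Theorem~\ref{graded}. The proof of Theorem~\ref{intro} does not depend on it.
\end{remark}

We now describe the earlier work, and what we take from it.

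\subsection{Symplectic geometry}
The category $\cC_{S,st}$ is the Fukaya category of a disk with $N$ stops (see also \cite{HKK}), and Theorem~\ref{intro} allows one to glue such disks along a ribbon graph. The proof in \cite[\S\S 3--5]{N} has three stages. Functors for injections are constructed, and their equations and composites are checked. This is repeated for surjections, with a different construction. The two are then matched by a case analysis of elementary injections followed by elementary surjections. The single computation in Proposition~\ref{universal} takes the place of all these checks.

\subsection{Algebraic geometry}
The closest precedent for our method is the work of Dyckerhoff and Kapranov \cite[\S 2]{DK}. They start from Drinfeld's description \cite[\S 2]{Drinfeld} of cyclic maps as functors $P_S\to P_T$ preserving full turns. They form dg categories of matrix factorizations of the full turn, and these assemble into a cocyclic object \cite[Proposition 2.4.1]{DK}. We take from these papers both the categories $P_S$ and the idea of treating the full turn as a potential. Their dg categories agree with $\cC_{S,st}$ only up to Morita equivalence, which does not transport strict identities of functors. What we add is that Nadler's categories themselves represent a functor built from $P_S$, so that no comparison of models or strictification is needed.

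\subsection{$K$-theory}
Lurie \cite{Lurie} constructs a paracyclic structure on the S-construction of any stable $\infty$-category, and Tanaka \cite{Tanaka} encodes semicyclic and semiparacyclic objects as sheaves on stacks of broken cycles and paracycles. These results are homotopy coherent rather than strict, and we do not use them.

\subsection{Homological algebra}
Our computation combines three familiar devices. The first is to read $A_\infty$-morphisms as Maurer--Cartan elements; see \cite{CL}. The second is to trade the differential of a twisted complex for the constant term of a curved functor; see for instance \cite[\S 2]{HKS}. The third is the principle of curved Koszul duality that compositions landing on the unit are dual to curvature \cite{Pos}.

\section{Two-periodic $A_\infty$-categories}

Let $k$ be a field, and let $R=k[u,u^{-1}]$ with $|u|=2$. Two-periodic means $R$-linear. All $A_\infty$-categories and functors are strictly unital, and signs are those of \cite{Seidel}, as in \cite{N}.

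A \emph{string} in an $A_\infty$-category $\cD$ is a sequence $\ba=(a_d,\ldots,a_1)$ of homogeneous morphisms $a_i:z_{i-1}\to z_i$. We allow $d=0$, which gives an empty string $\emptyset_z$ at each object $z$. A string is \emph{degenerate} if one of its entries is an identity. We write $\ba=\ba_r\cdots\ba_1$ for a cutting of $\ba$ into $r\geq 1$ consecutive pieces. Pieces may be empty, except in sums marked with a prime. Put
$$
\|\ba\|=\sum_i(|a_i|-1),
\qquad
b\ba=\sum_{\substack{\ba=\ba_3\ba_2\ba_1\\ \ba_2\text{ nonempty}}}
(-1)^{\|\ba_1\|}\,(\ba_3,\mu(\ba_2),\ba_1).
$$
The $A_\infty$-relations read $\mu(b\ba)=0$. The unit axioms say that $\mu_2(a,\id)=a=(-1)^{|a|}\mu_2(\id,a)$, and that $\mu$ vanishes on degenerate strings of length other than two.

An $A_\infty$-functor $F$ consists of a map on objects and, for each nonempty string, a morphism $F(\ba):Fz_0\to Fz_d$ of degree $1+\|\ba\|$, multilinear over $R$, such that
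\begin{equation}\label{functor}
F(b\ba)=\psum_{\ba=\ba_r\cdots\ba_1}\mu_r(F(\ba_r),\ldots,F(\ba_1)).
\end{equation}
It must send identities to identities and vanish on longer degenerate strings. Functors compose by the rule
\begin{equation}\label{compose}
(F\circ G)(\ba)=\psum_{\ba=\ba_r\cdots\ba_1}F(G(\ba_r),\ldots,G(\ba_1)).
\end{equation}

\begin{defn}
For $S\in\Cyc$, let $P_S$ be the category whose objects are the points of $S$ and whose morphisms are homotopy classes of weakly increasing paths in $S^1$. It is freely generated by the $N=|S|$ \emph{arcs} $e:s\to s'$, where $s'$ is the successor of $s$. The \emph{full turn} at $s$ is the composite $\omega_s=e_N\cdots e_1$ of all the arcs, starting from $s$.
\end{defn}

A cyclic map $f:S\to T$ carries paths to paths. This gives a functor $f:P_S\to P_T$, compatibly with composition and identities. Since $f$ has degree one,
\begin{equation}\label{turn}
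f(\omega_s)=\omega_{f(s)}.
\end{equation}

\begin{defn}[{\cite[\S 2]{N}}]\label{CS}
The $A_\infty$-category $\cC_S$ has object set $S$. Its morphisms have an $R$-basis consisting of the identities and an element $v_e:s\to s'$ of degree one for each arc $e:s\to s'$. Apart from those dictated by the unit axioms, the only nonzero compositions of basis elements are
$$
\mu_N(v_{e_N},\ldots,v_{e_1})=u\,\id_s,\qquad\text{where }\omega_s=e_N\cdots e_1 .
$$
\end{defn}

The only $A_\infty$-relation with nonzero terms on a string of $v$'s occurs in length $N+1$, and it reads $\mu_2(v_e,u\,\id)+\mu_2(u\,\id,v_e)=0$.

Next we recall twisted complexes \cite[(3k), (3l)]{Seidel}. By a \emph{space} we mean a finite-dimensional graded $k$-vector space, and we abbreviate $\Hom_k(V,W)\otimes_k R$ to $\Hom(V,W)$. The additive enlargement of $\cC_S$ has as objects the formal sums $\bigoplus_s V_s\otimes s$, that is, the families of spaces indexed by $S$. A morphism to $\bigoplus_s W_s\otimes s$ is an expression
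$$
a=\sum_s a_s\otimes \id_s+\sum_{e:s\to s'}a_e\otimes v_e
$$
with \emph{components} $a_s\in\Hom(V_s,W_s)$ and $a_e\in\Hom(V_s,W_{s'})$. The compositions are
\begin{equation}\label{sigma}
\mu^\Sigma_r(\phi_r\otimes y_r,\ldots,\phi_1\otimes y_1)
=(-1)^{\sum_{i<j}|\phi_i|(|y_j|-1)}\phi_r\cdots\phi_1\otimes\mu_r(y_r,\ldots,y_1).
\end{equation}
Substituting Definition~\ref{CS}, we find for $\omega_s=e_N\cdots e_1$ and $e:s\to s'$ that
\begin{equation}\label{components}
\begin{aligned}
\mu^\Sigma_r(a_r,\ldots,a_1)_s&=[r=2]\,(-1)^{|a_1|}(a_2)_s(a_1)_s+[r=N]\,u\,(a_N)_{e_N}\cdots(a_1)_{e_1},\\
\mu^\Sigma_r(a_r,\ldots,a_1)_e&=[r=2]\,\bigl((a_2)_e(a_1)_s+(-1)^{|a_1|}(a_2)_{s'}(a_1)_e\bigr).
\end{aligned}
\end{equation}
Here a term is present only when its bracketed condition holds. The cases $N=1,2$ are included.

\begin{defn}
An endomorphism $\delta$ of $\bigoplus_s V_s\otimes s$ is \emph{triangular} if there are homogeneous bases of the $V_s$, and a linear order on their disjoint union, such that each component of $\delta$ sends each basis vector to a combination of strictly later ones. A \emph{twisted complex} is a formal sum with a triangular endomorphism $\delta$ of degree one satisfying the Maurer--Cartan equation $\sum_r\mu^\Sigma_r(\delta,\ldots,\delta)=0$.

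The $A_\infty$-category $\cC_{S,st}$ has twisted complexes as objects, and the same morphisms and identities as the additive enlargement. Its composition $\mu(\ba)$ is the sum of $\mu^\Sigma$ over all ways of inserting copies of the differentials $\delta$ before, between and after the entries of $\ba$.
\end{defn}

\begin{example}\label{objects}
Write $\theta_s=\delta_s$ and $x_e=\delta_e$. By \eqref{components}, the Maurer--Cartan equation says
$$
\theta_s^2=u\,x_{e_N}\cdots x_{e_1},\qquad x_e\theta_s=\theta_{s'}x_e .
$$
So a twisted complex is a representation of $P_S$ in spaces equipped with an odd operator, whose square is $u$ times the full turn.
\end{example}

\section{Twisted complexes: universal property}

We now extend Example~\ref{objects} from single twisted complexes to families parametrized by a two-periodic $A_\infty$-category $\cD$.

A \emph{bundle} $V$ on $\cD$ is a choice of a space $V(z)$ for each object $z$. A \emph{cochain} $\alpha:V\to W$ of degree $|\alpha|$ assigns to each string, empty or not, an element $\alpha(\ba)\in\Hom(V(z_0),W(z_d))$ of degree $|\alpha|+\|\ba\|$, multilinearly over $R$. We use the usual convolution product and differential
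$$
(\alpha_2\alpha_1)(\ba)=\sum_{\ba=\ba_2\ba_1}(-1)^{|\alpha_2|\,\|\ba_1\|}\alpha_2(\ba_2)\,\alpha_1(\ba_1),
\qquad
(\partial\alpha)(\ba)=\alpha(b\ba).
$$
The product is associative, since either bracketing of $\alpha_3\alpha_2\alpha_1$ is a sum over cuttings in three with sign exponent $\sum_{i<j}|\alpha_j|\,\|\ba_i\|$. Its unit $1$ is the identity on empty strings and zero on all others, and $\partial 1=0$. We also have the Leibniz rule
$$
\partial(\alpha_2\alpha_1)=(\partial\alpha_2)\alpha_1+(-1)^{|\alpha_2|}\alpha_2(\partial\alpha_1).
$$
Indeed, in $(\alpha_2\alpha_1)(b\ba)$ the entry created by $b$ falls either in the argument of $\alpha_2$ or in that of $\alpha_1$. In the first case $b$ contributes an extra $(-1)^{\|\ba_1\|}$, as is required for a left factor of degree $|\alpha_2|+1$. In the second case $\|\ba_1\|$ has risen by one, which contributes $(-1)^{|\alpha_2|}$.

\begin{defn}\label{conn}
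We define an ordinary category $\Conn(\cD)$.

(1) Objects: bundles $V$ with a \emph{connection}. This is a degree one cochain $\theta:V\to V$ that sends each identity $\id_z$ to the identity of $V(z)$ and vanishes on longer degenerate strings.

(2) Morphisms $(V,\theta)\to(V',\theta')$: degree zero cochains $x:V\to V'$ that vanish on all degenerate strings and satisfy $\partial x=x\theta-\theta'x$.

(3) Composition: the product of cochains.
\end{defn}

The cochain $1$ is a morphism. So is a product $yx$ of morphisms, because any cutting of a degenerate string has a degenerate piece, and
$$
\partial(yx)=(y\theta'-\theta''y)x+y(x\theta-\theta'x)=yx\theta-\theta''yx .
$$

\begin{defn}
Let $M:P_S\to\Conn(\cD)$ be a functor, written $s\mapsto(V_s,\theta_s)$ and $p\mapsto x_p$. We call $M$ \emph{admissible} if

(a) $\partial\theta_s+\theta_s^2=u\,x_{\omega_s}$ for every $s\in S$, and

(b) for every object $z$, the endomorphism of $\bigoplus_s V_s(z)\otimes s$ with components $\theta_s(\emptyset_z)$ and $x_e(\emptyset_z)$ is triangular.
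\end{defn}

\begin{prop}\label{universal}
Taking components gives a bijection between $A_\infty$-functors $F:\cD\to\cC_{S,st}$ and admissible functors $M:P_S\to\Conn(\cD)$.
\end{prop}

\begin{proof}
Consider the data of $F$ before any axiom is imposed. For each object $z$ we have a formal sum $\bigoplus_s V_s(z)\otimes s$ with a degree one endomorphism $\delta_z$, and for each nonempty string we have a morphism $F(\ba)$. Extend $F$ to empty strings by $F(\emptyset_z)=\delta_z$, and set
$$
\theta_s(\ba)=F(\ba)_s,\qquad x_e(\ba)=F(\ba)_e .
$$
The data thus amount to bundles $V_s$, degree one cochains $\theta_s:V_s\to V_s$, and degree zero cochains $x_e:V_s\to V_{s'}$. Unitality of $F$ is equivalent to the conditions on degenerate strings in Definition~\ref{conn}. Triangularity of the $\delta_z$ is condition (b).

The remaining axioms together say that, for every string $\ba$,
\begin{equation}\label{all}
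F(b\ba)=\sum_{\ba=\ba_r\cdots\ba_1}\mu^\Sigma_r(F(\ba_r),\ldots,F(\ba_1)),
\end{equation}
where now empty pieces are allowed. (The sum is finite, since only $r=2$ and $r=N$ contribute.) Indeed, for $\ba=\emptyset_z$ this is the Maurer--Cartan equation for $\delta_z$. For nonempty $\ba$ it is \eqref{functor}, with the empty pieces supplying the insertions of $\delta$.

Take components of \eqref{all} using \eqref{components}. Since $(-1)^{|F(\ba_1)|}=-(-1)^{\|\ba_1\|}$, they are
\begin{equation}\label{structure}
\partial\theta_s=-\theta_s^2+u\,x_{e_N}\cdots x_{e_1},
\qquad
\partial x_e=x_e\theta_s-\theta_{s'}x_e .
\end{equation}
The second equation says that each $x_e$ is a morphism of $\Conn(\cD)$. As $P_S$ is free on the arcs, a choice of such morphisms is the same as a functor $M$. The first equation is then condition (a).
\end{proof}

\section{Full cyclic functoriality}

\begin{thm}\label{main}
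The assignment $S\mapsto\cC_{S,st}$ extends to a functor
$$
\cC_{st}:\Cyc^{op}\longrightarrow\Aper,\qquad f\longmapsto f^*,
$$
such that, under the bijection of Proposition~\ref{universal}, $F\mapsto f^*\circ F$ corresponds to $M\mapsto M\circ f$.
\end{thm}

\begin{proof}
Let $f:S\to T$ be a cyclic map, and let $M:P_T\to\Conn(\cD)$ be admissible. We claim that $M\circ f$ is admissible. Condition (a) is immediate from \eqref{turn}.

For (b), note that by \eqref{turn} some arc of $S$ is not sent to a constant path. Order $S$ linearly by cutting the circle in that arc. Fix $z$, and take ordered bases as in (b) for $M$. The spaces $V_{f(s)}(z)$ then have bases indexed by pairs $(\xi,s)$, with $\xi$ a basis vector of $V_{f(s)}(z)$. Order these pairs lexicographically. The maps $\theta_{f(s)}(\emptyset_z)$ strictly raise $\xi$. If $f(e)$ is not constant, so does $x_{f(e)}(\emptyset_z)$, being a nonempty composite of maps that do. If $f(e)$ is constant, then $x_{f(e)}=1$ sends $(\xi,s)$ to $(\xi,s')$, and $s<s'$ because $e$ is not the arc we cut. This proves the claim.

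By Proposition~\ref{universal}, precomposition with $f$ therefore defines maps
$$
f^\sharp:\Hom_{\Aper}(\cD,\cC_{T,st})\longrightarrow\Hom_{\Aper}(\cD,\cC_{S,st}),
$$
and visibly $\id^\sharp=\id$ and $(g\circ f)^\sharp=f^\sharp g^\sharp$.

These maps are natural in $\cD$. To see this, let $G:\cD'\to\cD$ be an $A_\infty$-functor. Pull back bundles by $V^G(z)=V(Gz)$, and cochains by
$$
\alpha^G(\emptyset_z)=\alpha(\emptyset_{Gz}),\qquad
\alpha^G(\ba)=\psum_{\ba=\ba_r\cdots\ba_1}\alpha(G(\ba_r),\ldots,G(\ba_1)).
$$
If $F$ has components $\theta_t$ and $x_e$, then by \eqref{compose} $F\circ G$ has components $\theta_t^G$ and $x_e^G$. Pullback preserves $1$ and products of degree zero cochains, since cutting a string and then splitting the list of pieces in two is the same as splitting first and then cutting each half. So $F\circ G$ assigns $(x_p)^G$ to every path $p$. Hence $f^\sharp(F\circ G)$ and $f^\sharp(F)\circ G$ both have components $(\theta_{f(s)})^G$ and $(x_{f(e)})^G$, and they are equal.

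Now apply Yoneda's lemma. Set $f^*=f^\sharp(\id_{\cC_{T,st}})$. Naturality gives $f^\sharp(F)=f^*\circ F$, so $\id^*=\id$ and
\[
(g\circ f)^*=f^\sharp(g^\sharp(\id))=f^\sharp(g^*)=f^*\circ g^*.\qedhere
\]
\end{proof}

This proves Theorem~\ref{intro}. We next write the functors down and compare them with those of \cite{N}.

\begin{prop}\label{formula}
Let $f:S\to T$ be a cyclic map. For an arc $e$ of $S$, write $f(e)=e_m\cdots e_1$ as a composite of $m\geq 0$ arcs of $T$. Then $f^*$ sends $(\bigoplus_t V_t\otimes t,\delta)$ to $(\bigoplus_s V_{f(s)}\otimes s,\delta')$, where
$$
\delta'_s=\delta_{f(s)},\qquad \delta'_e=\delta_{e_m}\cdots\delta_{e_1},
$$
the empty product being the identity. On a string $\ba$ of length $d\geq 1$,
$$
f^*(\ba)_s=[d=1]\,(a_1)_{f(s)},\qquad
f^*(\ba)_e=\sum (y_m)_{e_m}\cdots(y_1)_{e_1},
$$
summed over all ways of padding $\ba$ to a string $(y_m,\ldots,y_1)$ of length $m$ by inserting differentials.
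\end{prop}

\begin{proof}
The components $\theta_t,x_{e_i}$ of the identity functor return the components of $\delta$ on an empty string, those of $a$ on a string $(a)$, and zero on longer strings. The components of $f^*$ are $\theta_{f(s)}$ and $x_{e_m}\cdots x_{e_1}$. Expand the product.
\end{proof}

\begin{example}[Injections]
Let $f$ be injective. Then $f^*$ sends the object $f(s)$ to $s$, and the other points of $T$ to $0$. It sends a string $(v_{e_d},\ldots,v_{e_1})$ to $v_e$ if $f(e)=e_d\cdots e_1$, and to zero if there is no such arc $e$. This is the functor of \cite[\S 3]{N}.
\end{example}

\begin{example}[Surjections]
Let $f$ be surjective. Then $f^*(t)$ is the twisted complex $(s_0\to\cdots\to s_l)$ formed by the points and arcs that $f$ collapses to $t$. Each $f(e)$ has length at most one, so the higher terms of $f^*$ vanish. When $f(e)$ is an arc, $f^*$ sends $v_{f(e)}$ to $v_e$, which runs from the last term of one fiber to the first term of the next. This is the functor of \cite[\S 4]{N}.
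\end{example}

In both examples, the padding in Proposition~\ref{formula} is the standard rule for extending a functor from $\cC_T$ to twisted complexes. Injections and surjections generate $\Cyc$, so our cyclic structure is Nadler's.

\begin{remark}
Our formal sums have one term for each $s$, while \cite{Seidel} allows arbitrary finite index sets. Collecting terms shows that this only replaces each object of $\cC_{S,st}$ by many copies. Within a fixed universe, each object has as many copies as the universe has elements, as one sees by renaming the index set. If we label the copies of every object by one fixed set and let $f^*$ preserve labels, Theorem~\ref{intro} holds strictly for that model too.
\end{remark}

\section{Graded version}

Let $\Agr$ be the ordinary category of $\Z$-graded $k$-linear $A_\infty$-categories and $A_\infty$-functors. In this section we replace $R$ by $k$.

\begin{defn}[{\cite[\S 6]{N}}]
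An object of $\Cyc_{gr}$ is a pair $(S,c)$ with $S\in\Cyc$ and $c\in\Sym^2(S^1)$. A morphism $(S,c)\to(T,c')$ is a homotopy class of pairs $(\varphi,\gamma)$, where $\varphi$ represents a cyclic map $f:S\to T$ and $\gamma$ is a path from $\varphi(c)$ to $c'$. To compose morphisms, one composes the maps and follows the image of the first path by the second.

The \emph{weight} $w(e)$ of an arc $e:s\to s'$ is the multiplicity of $c$ in the half-open arc $[s,s')$. We extend $w$ additively to paths. Define $\cC_{S,c,gr}$ as in Definition~\ref{CS}, but with $|v_e|=1-w(e)$ and with $1$ in place of $u$. Let $\cC_{S,c,st,gr}$ be its category of twisted complexes.
\end{defn}

\begin{thm}\label{graded}
The assignment $(S,c)\mapsto\cC_{S,c,st,gr}$ extends to a functor $\Cyc_{gr}^{op}\to\Agr$. If $c$ and $\gamma$ lie in the diagonal of $\Sym^2(S^1)$, then the functor attached to $(\varphi,\gamma)$ agrees with $f^*$ once degrees are reduced modulo two and $u$ is set to $1$.
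\end{thm}

\begin{proof}
First we repeat Proposition~\ref{universal}. Now $x_e$ has degree $w(e)$. By \eqref{sigma}, exactly two terms of \eqref{components} acquire new signs. The term $(a_2)_e(a_1)_s$ has sign exponent $|a_1|w(e)$, and the $N$-fold product has sign exponent $\sum_{i<j}(|a_i|-1+w(e_i))w(e_j)$. Comparing with the sign in the product of cochains, we find that \eqref{structure} becomes
$$
\partial\theta_s=-\theta_s^2+\epsilon\,x_{e_N}\cdots x_{e_1},\qquad
\partial x_e=(-1)^{w(e)}x_e\theta_s-\theta_{s'}x_e,
$$
where $\epsilon=(-1)^{\sum_{i<j}w(e_i)w(e_j)}$ depends only on $(S,c)$. For each $(S,c)$, fix one arc and absorb $\epsilon$ into its cochain $x_e$. Enlarge $\Conn(\cD)$ to allow morphisms of any degree, with the equation $\partial x=(-1)^{|x|}x\theta-\theta'x$. The Leibniz rule again shows that these compose. Then $A_\infty$-functors $\cD\to\cC_{S,c,st,gr}$ correspond to admissible $M$, with $1$ in place of $u$, such that $|x_p|=w(p)$ for all paths $p$.

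Next we attach integers $\beta(s)$ to a morphism $(\varphi,\gamma)$. The universal cover of $\Sym^2(S^1)$ consists of the nondecreasing real sequences $\tilde c=(c_j)_{j\in\Z}$ with $c_{j+2}=c_j+1$, and deck transformations shift the index. Put $h_{\tilde c}(t)=\max\{j: c_j<t\}$, so that a path lifting to $[t,t']\subset\R$ has weight $h_{\tilde c}(t')-h_{\tilde c}(t)$. Choose lifts $\tilde c,\tilde\varphi,\tilde s$, let $\tilde c'$ be the endpoint of the lift of $\gamma$ starting at $\tilde\varphi(\tilde c)$, and set
$$
\beta(s)=h_{\tilde c'}(\tilde\varphi(\tilde s))-h_{\tilde c}(\tilde s).
$$
Changing any of the lifts changes both terms by the same amount, and a homotopy of $(\varphi,\gamma)$ fixes $\tilde c'$ and $\tilde\varphi(\tilde s)$. So $\beta$ depends only on the morphism. It vanishes for an identity, and for a composite it telescopes to $\beta(s)+\beta'(f(s))$. For a path $p$ from $s_0$ to $s_1$ we have
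\begin{equation}\label{beta}
w(f(p))-w(p)=\beta(s_1)-\beta(s_0).
\end{equation}

Finally, let $\sigma^m:V\to V[m]$ be the cochain of degree $-m$ that is the identity of the underlying vector space on empty strings and zero on all others. Then $\partial\sigma^m=0$ and $\sigma^l\sigma^m=\sigma^{l+m}$. Put
$$
(V,\theta)[m]=(V[m],\,(-1)^m\sigma^m\theta\sigma^{-m}).
$$
This is again an object of $\Conn(\cD)$, because $\|(\id_z)\|=-1$. The cochain $\sigma^m$ is an isomorphism onto it which intertwines the curvatures $\partial\theta+\theta^2$. Given an admissible $M$ for $(T,c')$, define
$$
s\longmapsto M(f(s))[\beta(s)],\qquad
(p:s_0\to s_1)\longmapsto\sigma^{\beta(s_1)}\,x_{f(p)}\,\sigma^{-\beta(s_0)} .
$$
This functor is admissible by the argument given for $M\circ f$, and it has the correct degrees by \eqref{beta}. The operation respects identities and composition in $\Cyc_{gr}$ because $\beta$ does. It is natural in $\cD$ because pullback preserves $\sigma^m$ and products; the signs agree since $|G(\ba)|-1=\|\ba\|$. Yoneda's lemma applies as before.

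If $c$ and $\gamma$ lie in the diagonal, choose $\tilde c$ with $c_{2j-1}=c_{2j}$. Then $h_{\tilde c}$ and $h_{\tilde c'}$ take even values. So all weights and shifts are even, every new sign is $+1$, and modulo two the operation is $M\mapsto M\circ f$.
\end{proof}

\begin{remark}
In \cite[\S 6]{N}, compatibility with the periodic functor is stated for all of $\Cyc_{gr}$. We prove it only on the diagonal, that is, on the paracyclic subcategory, and some such restriction is necessary. The loop carrying one point of $c$ once around the circle lies over an identity of $\Cyc$. Both here and in \cite{N} it shifts every object $s$ by $\pm1$. For $|S|\geq2$ the endomorphisms of $s$ are even, so $s[\pm1]$ is not isomorphic to $s$ even in the periodic category.
\end{remark}

\end{document}
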